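\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Homological dimensions of nuclear Fr\'echet algebras and the covering dimension of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\wdh}{w.dh}
\DeclareMathOperator{\wdg}{w.dg}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\prot}{\mathbin{\widehat\otimes}}
\newcommand{\vtl}{\vartriangleleft}
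\newcommand{\vtr}{\vartriangleright}

\begin{document}
\maketitle

This paper proves the two theorems below. In them a \textit{nuclear algebra} is a commutative unital complex Fr\'echet algebra which is nuclear as a space and whose topology is given by submultiplicative seminorms. Its \textit{spectrum} is the space of continuous characters with the weak$^*$ topology, and $\C_x$ is the one-dimensional module defined by a character $x$. The algebra is \textit{self-adjoint on} a subset $K$ of the spectrum if the set of functions which it defines on $K$ is closed under complex conjugation. We write $\dim$ for the covering dimension. Homological dimensions are those of topological homology~\cite{helem}.

\begin{thm}\label{t1}
Let $A$ be a nuclear algebra and $K$ a compact subset of its spectrum. Put $\nu=1$ if $A$ is self-adjoint on $K$, and $\nu=2$ otherwise.

\textup{(a)} The set $\{x\in K:\wdh\C_x\le n\}$ has dimension at most $\nu n$. In particular, each of $\ds A$, $\wdg A$, $\dg A$, $\db A$ is at least $\frac1\nu\dim K$.

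\textup{(b)} If $\wdg A\le n$, then there is a relatively open, possibly empty, set $M\subset K$ with $\dim(K\setminus M)<\nu n$ which is an $n$-dimensional smooth manifold for $\nu=1$ and an $n$-dimensional complex manifold for $\nu=2$. All elements of $A$ are smooth, respectively holomorphic, on $M$.
\end{thm}

\begin{thm}\label{t2}
Every nonempty compact metrizable space $X$ of finite dimension $n$ is the spectrum of a nuclear algebra $A$, self-adjoint on $X$, with $\wdg A\le n+1$. For the product of $X$ with the Cantor set $\mathfrak C$ such an algebra can be chosen semisimple.
\end{thm}

Let $\hd X$ be the infimum of $\wdg A$ over the nuclear algebras which have spectrum $X$ and are self-adjoint on it.

\begin{cor}\label{c1}
For every nonempty compact metrizable space $X$,
\[
\dim X\le\hd X\le\dim X+1,\qquad \dim X=\hd(X\times\mathfrak C)-1 .
\]
If $\hd X=\dim X=n<\infty$, then $X$ has an open subset homeomorphic to $\R^n$. If, in addition, $X$ is homogeneous, then it is a topological manifold.
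\end{cor}

Ogneva~\cite{ogn}, building on the work of Taylor~\cite{tay} for open subsets of $\R^n$, proved that $\ds$, $\dg$ and $\db$ of $C^\infty(M)$ are equal to $\dim M$. Pirkovskii~\cite{pir} computed the dimensions of nuclear Fr\'echet--Arens--Michael algebras that satisfy Van den Bergh duality. In these results a manifold or a duality is given in advance. Theorem~\ref{t1} assumes neither. It shows that the lower bound in Ogneva's theorem holds for all self-adjoint nuclear algebras, and that equality for the global dimension forces the presence of a manifold. It is thus an analogue of the Auslander--Buchsbaum--Serre theorem~\cite{serre}, with nuclearity in place of the Noetherian condition. For Banach algebras, Pugach and White~\cite{pw} obtained analytic polydiscs from homological conditions at a maximal ideal. No general dimension inequality can hold there, since $C(X)$ is amenable and so $\wdg C(X)=0$.

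The usual lower bounds rest on independent point derivations, and a nuclear algebra may have none. For example, let $w(k)$ be the minimum of $\prod_i(j_i+2)$ over all representations $k=\sum_i\pm2^{j_i}$, $j_i\ge0$, of an integer $k$. This weight is submultiplicative, and $\sum w(k)^{-3}<\infty$ because $2\sum_j(j+2)^{-3}<1$. The series $\sum a_kz^k$ with $\sum|a_k|w(k)^p<\infty$ for all $p$ therefore form a nuclear algebra. Since $w(\pm2^j)\le j+2$, its $n$-th tensor power has the $n$-torus as spectrum and has no nonzero continuous point derivations. For this algebra Theorem~\ref{t1} gives $\ds\ge n$ and $\wdg\ge n+1$.

Our main tool is a quantitative substitute for generic freeness: away from a small neighbourhood of an algebraic hypersurface, approximate Koszul cycles are approximate boundaries (Section~4). It shows that in homological dimension $n$ any $n+1$ elements are nearly algebraically dependent (Section~5). From this we deduce a Sard theorem (Section~6), which supplies the derivations. The idea of proving Sard theorems by algebraic approximation is due to Yomdin~\cite{yc}. The infinite-dimensional Sard theorem of Lerario, Rizzi and Tiberio~\cite{lrt} assumes exponentially decreasing Kolmogorov widths, which nuclearity does not provide. Theorem~\ref{t1} is completed in Section~7, and Theorem~\ref{t2} is proved in Sections~8 and~9.

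\medskip

1. We first fix the notation and list the general facts to be used. Modules are unital Fr\'echet modules. The \textit{weak dimension} $\wdh X$ is the least length of a flat admissible resolution of $X$, and $\wdg A$ is its supremum over all $X$. The suprema of the projective dimension over the finite-dimensional modules and over all modules are $\ds A$ and $\dg A$, and $\db A$ is the projective dimension of the bimodule $A$. The weak dimension does not exceed the projective one, and $\dg A\le\db A$.

The inequality $\wdh X\le n$ means that, for every right module $Y$, the space $\Tor_k(Y,X)$ is zero for $k>n$ and Hausdorff for $k=n$ (see \cite[\S3]{pir}). By the Hahn--Banach and closed range theorems, this says that the dual of the standard complex $Y\prot A^{\prot\bullet}\prot X$ is exact in degrees greater than $n$. For a nuclear algebra $A$ we obtain two consequences.

\begin{itemize}
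\item[(H1)] If $\wdh X\le n$, then $\Ext^{n+1}(X,Z^{**})=0$ for every Banach module $Z$.
\item[(H2)] If the continuous Hochschild cohomology $H^k(A,Z)$ vanishes for all $k>n$ and all Banach bimodules $Z$, then $\wdg A\le n$.
\end{itemize}
For (H1) take $Y=Z^*$. For (H2) recall that $X$ and $Y$ are reduced inverse limits of Banach modules $X_p$ and $Y_p$ (see \cite[\S2]{flat}). Hence each cocycle of the dual complex is a Hochschild cocycle with values in some $(X_p\prot Y_p)^*$.

Let $\|\cdot\|_p$, $p\ge0$, be increasing submultiplicative seminorms defining the topology of $A$, with $\|1\|_p=1$, and let $A_p$ be the associated Banach algebras. Nuclearity is used in the following standard form~\cite{pietsch}.

\begin{itemize}
\item[(N)] For all $q$ and $t>1$ there are equicontinuous functionals $\ell_k$ on $A$ and elements $g_k\in A$ with $\|g_k\|_q=O(k^{-t})$ such that $g=\sum_k\ell_k(g)g_k$ in $A_q$ for every $g\in A$.
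\end{itemize}

Through Section~7, $A$ and $K$ are as in Theorem~\ref{t1}, and $a(x)$ means $x(a)$. The set $K$ is equicontinuous and metrizable. After renumbering the seminorms we may assume that the restriction map $A_0\to C(K)$ is a compact contraction. Then $K$ embeds continuously in the Banach space $A_0^*$, and $\|x-y\|$ will denote the distance there. Let $T_x$ be the space of continuous point derivations at $x$.

The norm on $\C^m$ is the maximum norm, $B(c,r)$ is an open ball for it, and $\Delta_m$ is the closed unit ball. For a polynomial $W$, the \textit{tube} $\T(W,\rho)$ is the set of points at distance less than $\rho$ from its complex zeros. We write $\Lambda^k=\bigwedge^k\C^m$ and $\Lambda^{-1}=0$. The standard basis of $\Lambda^1$ is $e_1,\dots,e_m$, and $\iota_i$ is contraction with the $i$-th dual vector. The norm of a vector-valued form is the maximum of the norms of its coefficients.

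\medskip

2. Here the homological hypothesis is turned into an estimate. Fix $x\in K$. The bar resolution of $\C_x$ consists of the modules $F_k=A\prot A^{\prot k}$, with
\begin{align*}
d(a_0\ot\dots\ot a_k)={}&\sum_{i=0}^{k-1}(-1)^ia_0\ot\dots\ot a_ia_{i+1}\ot\dots\ot a_k\\
&+(-1)^ka_k(x)\,a_0\ot\dots\ot a_{k-1}.
\end{align*}
Put $E_k=A_p^{\prot k}$ and $F_k^p=A_p\prot E_k$. Evaluating the first factor, we regard $u\in F^p_k$ as an $E_k$-valued function on $K$. Then $(du)(y)=d_yu(y)$, where $d_yv=(d(1\ot v))(y)$. The operators $d_y:E_k\to E_{k-1}$ satisfy $d_y^2=0$ and $\|d_y\|\le k+1$, and $d_x=0$ on $E_1$.

For $f_1,\dots,f_{n+1}\in A$ put $\theta=\sum_i(f_i-f_i(x))e_i$, $\xi_0=1$, and
\[
\xi_k=\sum_{i_1,\dots,i_k}(1\ot f_{i_1}\ot\dots\ot f_{i_k})\,e_{i_1}\wedge\dots\wedge e_{i_k}\in F_k\ot\Lambda^k .
\]
The operator $d$ acts on coefficients and commutes with multiplication by $\theta$. By commutativity the inner terms of $d\xi_k$ cancel, so that
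\begin{equation}\label{xi}
d\xi_k=\theta\wedge\xi_{k-1}.
\end{equation}

For $q\ge p$ let $K(n,p,q)$ be the set of $x\in K$ with the following property: whenever $\|f_1\|_q,\dots,\|f_{n+1}\|_q\le1$ and $\eps>0$, there is $\zeta\in F^p_{n+1}\ot\Lambda^n$ with
\begin{equation}\label{zeta}
\|\zeta\|\le q,\qquad \|\theta\wedge(\xi_n-d\zeta)\|\le\eps .
\end{equation}
These sets increase with $q$. They are closed, because $\theta$ and $d$ depend on $x$ continuously in norm. Thus $K_n=\bigcap_p\bigcup_qK(n,p,q)$ is a Borel set.

\begin{prop}\label{p1}
If $\wdh\C_x\le n$, then $x\in K_n$. If $\wdg A\le n$, then for every $p$ there is $q$ with $K(n,p,q)=K$.
\end{prop}

$\vtl$ Fix $p$, let $Z_x=F^p_{n+1}/\overline{dF^p_{n+2}}$, and let $\pi$ be the quotient map. It defines a cocycle $F_{n+1}\to Z_x^{**}$. By (H1), $\pi=\tau d$ for a morphism $\tau:F_n\to Z_x^{**}$. For large $q$ we have $\|\tau\xi_n\|\le q-1$ whenever all $\|f_i\|_q\le1$. By (\ref{xi}), $\theta\wedge\tau\xi_n=\pi\xi_{n+1}$, and this element belongs to $Z_x\ot\Lambda^{n+1}$. The theorems of Goldstine and Mazur now give elements $\zeta$ of norm at most $q$ for which $\pi(\theta\wedge\zeta-\xi_{n+1})$ is arbitrarily small. Applying $d$, which factors through $\pi$, we get (\ref{zeta}).

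If $\wdg A\le n$, apply (H1) instead to the $\ell^1$-sum of all $\C_x$ and the $\ell^1$-sum of all $Z_x$, $x\in K$. The diagonal components of the resulting morphism are maps $\tau$ as above, and they are equicontinuous. So $q$ can be chosen independently of $x$. $\vtr$

\begin{prop}\label{p2}
Let $x\in K(n,p,q)$ and $x_0\in K$. Suppose that $D_1,\dots,D_n\in T_{x_0}$ have norms at most $R$ on $A_p$, that $\|f_1\|_q,\dots,\|f_n\|_q\le R$, and that $D_if_j=\delta_{ij}$. Then for $\|g\|_q\le1$ and $\eps>0$ there are $\beta_0,\dots,\beta_n\in A_p$ of norm at most $C=C(n,q,R)$ such that
\begin{equation}\label{beta}
\begin{gathered}
\Big\|\beta_0\,(g-g(x))-\sum_{i=1}^n\beta_i\,(f_i-f_i(x))\Big\|_p\le\eps,\\
|\beta_0(y)-1|\le C\big(\|x-x_0\|+\|y-x_0\|\big)\qquad(y\in K).
\end{gathered}
\end{equation}
Consequently $\dim_\C T_x\le n$ for all $x\in K_n$.
\end{prop}

$\vtl$ Put $f_{n+1}=g$. After rescaling, (\ref{zeta}) holds with $\|\zeta\|\le C$. Apply $1\ot D$, where $D=D_1\ot\dots\ot D_n$, to $\xi_n-d\zeta$. Let $\beta_0$ be the coefficient of $e_1\wedge\dots\wedge e_n$ in the result, and let $\beta_1,\dots,\beta_n$ be the other coefficients with suitable signs. This gives the first inequality. The contribution of $\xi_n$ to $\beta_0$ is $\det(D_if_j)=1$. By the Leibniz rule,
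\[
D\circ d_y=(y-x_0)\ot D+(-1)^{n+1}D\ot(x-x_0),
\]
which gives the second inequality.

Suppose that $x\in K_n$ and $\dim_\C T_x>n$. Take $x_0=x$, choose $D_i$, $f_i$ as above and a nonzero $D'\in T_x$ vanishing on all $f_i$, and take $p$ large. Applying $D'$ in (\ref{beta}) gives $D'g=0$ for every $g$, a contradiction. $\vtr$

\medskip

3. We shall need two facts about polynomials. Fix $n\ge1$ and $s>0$. In what follows $\mu(\Sigma)$, for $\Sigma\subset\C^n$, denotes either the Hausdorff content of dimension $2n-2+s$ of $\Sigma\cap\Delta_n$, or the Hausdorff content of dimension $n-1+s$ of $\Sigma\cap\Delta_n\cap\R^n$. In both cases $\mu$ is a finite outer measure with the same null sets as the corresponding Hausdorff measure. Only its countable subadditivity will be used, so no questions of measurability arise.

\begin{prop}\label{p3}
If $W\ne0$ is a polynomial on $\C^n$ of degree at most $N\ge1$, and $0<\rho\le1$, then $\mu(\T(W,\rho))\le CN^{n+3}\rho^s$, where $C=C(n,s)$.
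\end{prop}

$\vtl$ The partial fraction expansion of a logarithmic derivative shows the following.
\begin{itemize}
\item[(Z)] If $\deg U\le N$ and $|U(c)|<\sigma|\partial_iU(c)|$, then the restriction of $U$ to the $i$-th coordinate line through $c$ is nonzero and has a root at distance less than $N\sigma$ from $c$.
\end{itemize}
Let $c\in\T(W,\rho)$. The hypothesis of (Z), with $\sigma=2n\rho$, holds for some $i$ and some $U=\partial^\beta W$. Otherwise $|\partial^\beta W(c)|\le(2n\rho)^{-|\beta|}|W(c)|$ for all $\beta$. Then $W(c)\ne0$, and by Taylor's formula $|W/W(c)-1|\le e^{1/2}-1<1$ on $B(c,\rho)$, which is impossible.

There are at most $n(N+1)^n$ pairs $(i,\beta)$ to consider. By Fubini's theorem, the part of the tube lying in $3\Delta_n$ has volume at most $CN^{n+3}\rho^2$, and its intersection with $\R^n$ has $n$-dimensional volume at most $CN^{n+2}\rho$. Apply these bounds with $2\rho$ in place of $\rho$. They show that a $\rho$-separated subset of $\T(W,\rho)\cap\Delta_n$ has at most $CN^{n+3}\rho^{2-2n}$ points, and at most $CN^{n+2}\rho^{1-n}$ points if it is real. The balls of radius $\rho$ about a maximal such subset give the required covering. $\vtr$

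\begin{prop}\label{p4}
Let $V$ and $Y$ be normed spaces, $\dim_\C V\le N$, $N\ge1$, and let $\gamma(b):V\to Y$ be injective linear maps depending affinely on $b\in\C^m$. There is a polynomial $W\ne0$ of degree at most $(N+1)^{m+1}$ with the following property. If $\rho>0$ and $c\notin\T(W,\rho)$, then there is a holomorphic map $G:B(c,\rho/2N)\to\operatorname{End}V$ such that $G(c)=1$ and
\[
\|\gamma(b)G(b)v\|\le8(N+1)^{m+1}\|\gamma(c)v\|\qquad(v\in V).
\]
\end{prop}

$\vtl$ Identify $V$ with $\C^l$; we may assume $l\ge1$. For a tuple $J=(\ell_1,\dots,\ell_l)$ in the unit ball of $Y^*$, put $\gamma_J=(\ell_1\gamma,\dots,\ell_l\gamma)$ and $w_J=\det\gamma_J$. The polynomials $w_J$ have degree at most $N$. They form a bounded set whose span has dimension $k$, where $1\le k\le(N+1)^m$. Choose $w_{J_1},\dots,w_{J_k}$ for which the modulus of the determinant in this span is at least half of its supremum. Every $w_J$ is then a linear combination of them with coefficients of modulus at most $2$. Put $W=w_{J_1}\cdots w_{J_k}$.

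Let $c\notin\T(W,\rho)$ and $|b-c|<\rho/2N$. Factoring $w_{J_i}$ on the line through $b$ and $c$, we get $\frac12\le|w_{J_i}(b)/w_{J_i}(c)|\le2$. Let $J$ be a tuple among the $J_i$ with the largest $|w_J(c)|$. Then $w_J(b)\ne0$, and $|w_{J'}(b)|\le8k|w_J(b)|$ for every $J'$. By Cramer's rule, for $\|\ell\|\le1$ the functional $\ell\gamma(b)$ is a combination of the components of $\gamma_J(b)$ with coefficients of modulus at most $8k$. Hence $G(b)=\gamma_J(b)^{-1}\gamma_J(c)$ has the required properties. $\vtr$

\medskip

4. The next theorem is an approximate form of de Rham's division lemma. Let $f:K\to\Delta_m$ be any map, and put $\theta_c=\sum_i(f_i-c_i)e_i$ for $c\in\C^m$. Functions on $K$, scalar or vector-valued, carry the supremum norm. It is essential that $W$ and $V'$ below do not depend on $c$, and that $H$ does not depend on $\eps$.

\begin{thm}\label{t3}
There is $\kappa=\kappa(m)$ with the following property. Let $N\ge2$, $2^{-N}\le\eps\le1$, $0<\rho\le1$, $0\le k<m$, and put $H=(N/\rho)^\kappa$. For every subspace $V\subset\ell^\infty(K)$ of dimension at most $N$ there are a polynomial $W\ne0$ of degree at most $N^\kappa$ and a subspace $V'\subset\ell^\infty(K)$ of dimension at most $H$ such that, if $c\in\Delta_m\setminus\T(W,\rho)$, $E$ is a Banach space, and
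\[
\om\in V\ot E\ot\Lambda^k,\qquad\|\om\|\le1,\qquad\|\theta_c\wedge\om\|\le\eps,
\]
then there is $\eta\in V'\ot E\ot\Lambda^{k-1}$ with $\|\eta\|\le H$ and $\|\om-\theta_c\wedge\eta\|\le H\eps$.
\end{thm}

$\vtl$ In this proof constants depend only on $m$. Take $W$ from Proposition~\ref{p4}, applied to the space $V\ot\Lambda^k$ and the maps $\gamma(b)v=(v,\eps^{-1}\theta_b\wedge v)$. Put $r=\rho/(2^{m+1}N)$ and partition $\Delta_m$ into $O(r^{-2m})$ sets $Q$ of diameter at most $r/16$. Let $V'$ be spanned by the functions $vf^\beta1_{f^{-1}(Q)}$, where $v\in V$ and $|\beta|\le N$.

Given $c$ and $\om$, put $\om_b=(G(b)\ot1_E)\om$ for $b\in B(c,r)$. Testing with functionals on $E$, we obtain
\begin{equation}\label{fam}
\om_c=\om,\qquad\|\om_b\|\le CN^{m+1},\qquad\|\theta_b\wedge\om_b\|\le CN^{m+1}\eps .
\end{equation}
Replace $\om_b$ by its Taylor polynomial of degree $N$ at $c$. Since $2^{-N}\le\eps$, the relations (\ref{fam}) remain true on $B(c,r/2)$ with a larger $C$. We define $\eta$ separately on each set $f^{-1}(Q)$.

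Suppose first that $Q$ lies in the closure of $B(c,r/4)$. For $z\in Q$ put $u=\sum(b_i-z_i)e_i$ and $\partial=\sum\iota_i\,\partial/\partial b_i$. If $\varphi$ is a $k$-form whose coefficients are homogeneous polynomials of degree $j$ in $b-z$, then
\[
\partial(u\wedge\varphi)+u\wedge\partial\varphi=(m-k+j)\varphi .
\]
On polynomial $l$-forms define
\[
(h_z\varphi)(b)=\int_0^1t^{m-l}(\partial\varphi)(z+t(b-z))\,dt .
\]
Since $k<m$, every polynomial $k$-form satisfies $\varphi=u\wedge h_z\varphi+h_z(u\wedge\varphi)$. For $y\in f^{-1}(Q)$ take $z=f(y)$ and $\varphi(b)=\om_b(y)$, so that $u=-\theta_b(y)$, and put $\eta(y)=-(h_z\varphi)(c)$. This is a polynomial of degree at most $N$ in $f(y)$, whose coefficients are the values at $y$ of fixed elements of $V\ot E\ot\Lambda^{k-1}$. Moreover,
\[
\om(y)-\theta_c(y)\wedge\eta(y)=h_z(u\wedge\varphi)(c).
\]
By (\ref{fam}) and Cauchy's inequalities on the segment $[z,c]$, this difference has norm at most $CN^{m+1}\eps/r$, and $\|\eta(y)\|\le CN^{m+1}/r$.

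For any other $Q$ there are $z^0\in Q$ and $i$ with $|z^0_i-c_i|>r/4$. Let $P$ be the Taylor polynomial of degree $N$ of $1/(z_i-c_i)$ at $z_i^0$. On $Q$ we have $|P|\le8/r$ and $|1-(z_i-c_i)P|\le4^{-N}$. Put $\eta=P(f_i)\,\iota_i\om$ on $f^{-1}(Q)$. Then
\[
\om-\theta_c\wedge\eta=\big(1-(f_i-c_i)P(f_i)\big)\om+P(f_i)\,\iota_i(\theta_c\wedge\om)
\]
has norm at most $9\eps/r$ there. All the asserted bounds hold when $\kappa$ is large. $\vtr$

\medskip

5. We now show that $n+1$ elements of $A$ are nearly algebraically dependent on $K(n,p,q)$. The argument is an approximate version of the double complex argument by which Cohen--Macaulay modules bound the length of free complexes (compare~\cite{hoch}). Fix an exponent $\kappa$ which serves in Theorem~\ref{t3} for both $m=n$ and $m=n+1$.

\begin{prop}\label{p5}
For every $L\ge1$ there is $p$ such that for every $q\ge p$ there is $N_0$ with the following property. Let $N\ge N_0$, $f=(f_1,\dots,f_n)\in A^n$, $g\in A$, and $\|f_i\|_q,\|g\|_q\le1$. Then there are a polynomial $W\ne0$ on $\C^{n+1}$ of degree at most $N^\kappa$ and a set $\Sigma\subset\C^n$ with $\mu(\Sigma)\le n/N$ such that
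\[
(f(x),g(x))\in\T(W,N^{-L})\quad\text{whenever }x\in K(n,p,q),\ f(x)\notin\Sigma .
\]
\end{prop}

$\vtl$ Put $\eps=N^{-t}$, where $t$ will be fixed at the end in terms of $n,s,L$. By (N) there is $p$ such that, for all large $N$, the restriction map $A_p\to C(K)$ differs in norm by at most $\eps$ from an operator $\Pi$ with values in a subspace $V$, where $1\in V$ and $\dim_\C V\le N$. Below, an asterisk stands for an exponent which depends only on $n,s,L$, and in particular not on $t$. The constants in $O(\cdot)$ may depend on $q$ as well.

We first make all choices that are independent of $x$. Apply Theorem~\ref{t3} to the map $(f,g)$ and the space $V$, with $k=n$ and $\rho=N^{-L}$. This gives $W$ and a space $V_n$ of dimension at most $N^*$. Next, for $k=n-1,\dots,0$ in turn, let $U_k$ be the span of $1$ and $V\cdot V_{k+1}$. Apply Theorem~\ref{t3} to the map $f$ and the space $U_k$, in degree $k$, with the same $\eps$ and with a suitable power $N^*$ in place of $N$. By Proposition~\ref{p3} we can take the radius of the form $1/N^*$ and so small that the resulting tube has $\mu$-measure at most $1/N$. We obtain a space $V_k$ of dimension at most $N^*$. Let $\Sigma$ be the union of these $n$ tubes.

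Suppose that $x\in K(n,p,q)$, $f(x)\notin\Sigma$, and $(f(x),g(x))\notin\T(W,N^{-L})$. Take $\zeta$ from (\ref{zeta}) with $f_{n+1}=g$. The form $\om=(\Pi\ot1)(\xi_n-d\zeta)$ lies in $V\ot E_n\ot\Lambda^n$, and $\om=O(1)$, $\theta\wedge\om=O(\eps)$. By Theorem~\ref{t3},
\[
\xi_n-d\zeta=\theta\wedge\eta_n+O(N^*\eps)\quad\text{on }K,
\]
where $\eta_n=O(N^*)$ has coefficients in $V_n\ot E_n$. Now discard all terms containing $e_{n+1}$. From here on the forms are over $\C^n$, and $\theta$, $\xi_k$ are built from $f$ alone. Let $d$ act on functions pointwise, by the operators $d_y$. With $\eta_{n+1}=\zeta$ we have the case $k=n$ of the assertion
\begin{equation}\label{desc}
\begin{gathered}
\xi_k-d\eta_{k+1}=\theta\wedge\eta_k+O(N^*\eps),\\
\eta_k\in V_k\ot E_k\ot\Lambda^{k-1},\qquad\eta_k=O(N^*).
\end{gathered}
\end{equation}

Assume (\ref{desc}) for some $k\ge1$. Applying $d$ and using (\ref{xi}), we get
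\[
\theta\wedge(\xi_{k-1}-d\eta_k)=O(N^*\eps).
\]
The function $\xi_{k-1}$ is constant. The operator $d_y$ depends on $y$ only through the evaluation $a_1(y)$ of the first tensor factor. Replacing this evaluation by $(\Pi a_1)(y)$ changes $\xi_{k-1}-d\eta_k$ by $O(N^*\eps)$ and puts it into $U_{k-1}\ot E_{k-1}\ot\Lambda^{k-1}$. Since $f(x)\notin\Sigma$, Theorem~\ref{t3} applies to this form after division by a scalar of size $O(N^*)$. It gives (\ref{desc}) for $k-1$.

For $k=0$ we have $\eta_0=0$, and (\ref{desc}) reads $1-d\eta_1=O(N^*\eps)$ on $K$. But $d\eta_1$ vanishes at $x$, since $d_x=0$ on $E_1$. Thus $1=O(N^{*-t})$. If $t$ exceeds this last exponent, we have a contradiction for $N\ge N_0$. $\vtr$

\medskip

6. Call a character $x$ \textit{critical} for $f\in A^n$ if the map $T_x\to\C^n$, $D\mapsto(Df_1,\dots,Df_n)$, is not surjective.

\begin{thm}\label{t4}
Let $n\ge1$ and $f\in A^n$. The set of values of $f$ at its critical points in $K_n$ has Hausdorff dimension at most $2n-2$. Its intersection with $\R^n$ has Hausdorff dimension at most $n-1$.
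\end{thm}

$\vtl$ Fix $s>0$ and either of the outer measures $\mu$. We shall choose $L$ in terms of $n$ and $s$, and then take $p$ from Proposition~\ref{p5}. The set $K_n$ is covered by the countably many sets $X=K(n,p,q)$, and rescaling preserves Hausdorff null sets. So we fix $q$, assume $\|f_i\|_q\le1$, and show that for $\mu$-almost every $c$ no point of $X\cap f^{-1}(c)$ is critical.

\textit{Step 1.} There is $a=a(n,s)\ge1$ for which the following holds when $L\ge a$. If $\|g\|_q\le1$ and $N$ exceeds a bound independent of $g$, then there are a set $\Sigma_N(g)$ with $\mu(\Sigma_N(g))\le(n+1)/N$ and a family $\Pc_N(g)$ of at most $N^a$ polynomials of degree at most $N$ such that, for each $x\in X$ with $c=f(x)\notin\Sigma_N(g)$, some $P\in\Pc_N(g)$ satisfies
\begin{equation}\label{appr}
|g(x)-P(c)|\le N^{a-L},\qquad|\nabla P(c)|\le N^a .
\end{equation}

Take $W(c,t)$ and $\Sigma$ from Proposition~\ref{p5}; we may assume that $W$ is square-free. Choose $t_1\in[3,4]$ and $t_2\in[5,6]$ with $W(\cdot,t_i)\ne0$. Let $R(c)$ be the product of $W(c,t_1)W(c,t_2)$, the leading coefficient of $W$ in $t$, and its discriminant in $t$ (taken to be $1$ if $W$ does not involve $t$). Then $R\ne0$ and $\deg R\le5N^{2\kappa}$. By Proposition~\ref{p3} there is $a_0=a_0(n,s)$ such that $\mu(\T(R,20\delta))\le1/N$ for $\delta=N^{-a_0}$. Put $\Sigma_N(g)=\Sigma\cup\T(R,20\delta)$.

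Let $z$ run through a maximal $\delta$-separated subset of $\Delta_n\setminus\T(R,20\delta)$; it has $O(\delta^{-2n})$ points. Over $B(z,20\delta)$ the zero set of $W$ consists of the graphs of at most $N^\kappa$ holomorphic functions, all omitting $t_1$ and $t_2$. Keep those which have modulus at most $2$ at some point of $B(z,2\delta)$. By Schottky's theorem, applied on the complex lines through that point, they are bounded on $B(z,8\delta)$ by an absolute constant. Let $\Pc_N(g)$ consist of their Taylor polynomials of degree $N$ at $z$. On $B(z,2\delta)$ these have error $O(2^{-N})$ and gradient $O(1/\delta)$.

If $c=f(x)\notin\Sigma_N(g)$, then $c\in B(z,\delta)$ for some $z$, and $(c,g(x))$ is within $N^{-L}$ of a zero of $W$. For $L\ge a_0$ this zero lies over $B(z,2\delta)$, on one of the graphs we kept. Hence $|g(x)-P(c)|=O(N^{-L}/\delta+2^{-N})$ for the corresponding $P$. This proves the claim.

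\textit{Step 2.} From now on $N$ runs through the large powers of $2$. Let $\mathcal R_N$ be any families of $O(N^{3a})$ polynomials of degree at most $2N$. Consider the set of $c$ such that
\begin{equation}\label{bad}
|R(c)|\le N^{a+1-L}\ \text{ and }\ |\nabla R(c)|>1/N\quad\text{for some }R\in\mathcal R_N .
\end{equation}
By (Z), it is covered by the tubes $\T(R,2N^{a+3-L})$ with $0\ne R\in\mathcal R_N$. Fix $L$ so that $s(L-a-3)\ge3a+n+4$. By Proposition~\ref{p3} the set has measure $O(1/N)$. Therefore almost every $c$ satisfies (\ref{bad}) for only finitely many $N$. Likewise, almost every $c$ belongs to only finitely many sets $\Sigma_N(g)$.

Choose polynomials $P_{N,x}$ satisfying (\ref{appr}), and take $\mathcal R_N=\Pc_{2N}(g)-\Pc_N(g)$. We find that, for almost every $c$ and all $x\in X\cap f^{-1}(c)$, the limit
\[
D_xg=\lim_N\nabla P_{N,x}(c)\in\C^n
\]
exists. Moreover, for each large $N$ we have $|D_xg|\le N^a+2$ unless $c$ lies in a set of measure $C/N$, with $C$ independent of $g$. For $\|g\|_q>1$ define $\Pc_N(g)$ and $D_xg$ by scaling. Now take for $\mathcal R_N$ the families
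\[
\Pc_N(g+\lambda g')-\Pc_N(g)-\lambda\Pc_N(g'),\quad
\Pc_N(gg')-\Pc_N(g)\Pc_N(g'),\quad\Pc_N(f_i)-c_i .
\]
In each case the combination of the chosen polynomials is $O(N^{a-L})$ at $c$, so its gradient tends to zero. Hence, for fixed $g,g',\lambda$, the identities
\begin{equation}\label{leib}
\begin{gathered}
D_x(g+\lambda g')=D_xg+\lambda D_xg',\qquad D_xf_i=e_i,\\
D_x(gg')=g(x)D_xg'+g'(x)D_xg
\end{gathered}
\end{equation}
hold on almost every fibre $X\cap f^{-1}(c)$. Let $|Dg|(c)$ be the supremum of $|D_xg|$ over this fibre, or zero if the fibre is empty. The bound above and homogeneity give
\begin{equation}\label{weak}
\mu\{|Dg|>t\}\le C(\|g\|_q/t)^{1/a}\qquad(g\in A,\ t>0).
\end{equation}

\textit{Step 3.} Take an expansion (N) with $\|g_k\|_q=O(k^{-2-2a})$. By (\ref{weak}), $\mu\{|Dg_k|>k^{-2}\}=O(k^{-2})$. So for all $x$ in almost every fibre the formula
\[
\widetilde D_xg=\sum_k\ell_k(g)D_xg_k
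\]
defines a continuous linear map $A\to\C^n$. Fix $g$. Apply (\ref{weak}) to a subsequence of the remainders $g-\sum_{k\le j}\ell_k(g)g_k$ whose seminorms tend to zero geometrically. It follows that $\widetilde D_xg=D_xg$ on almost every fibre. Use this for the $f_i$, for a countable dense subset of $A$, and for the products of pairs of its elements. By (\ref{leib}) and continuity, on almost every fibre the components of $\widetilde D_x$ belong to $T_x$, and $\widetilde D_xf_i=e_i$. Such a point $x$ is not critical. $\vtr$

\begin{cor}\label{c2}
For $n\ge1$ the set $S_n=\{x\in K_n:\dim_\C T_x<n\}$ satisfies $\dim S_n\le\nu(n-1)$.
\end{cor}

$\vtl$ Put $m=\nu(n-1)+1$. Choose $a_1,a_2,\ldots\in A$, real on $K$ if $\nu=1$, such that the functions $u_i=\operatorname{Re}a_i$ separate the points of $K$. We claim that any $m$ of these functions, say $u_1,\dots,u_m$, map $S_n$ onto a null set in $\R^m$. Every point of $S_n$ is critical for every $f\in A^n$, so for $\nu=1$ this follows from Theorem~\ref{t4}.

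Let $\nu=2$. For fixed $f$, $p$ and $R$, the points $x$ which admit derivations $D_i\in T_x$ of norm at most $R$ on $A_p$ with $D_if_j=\delta_{ij}$ form a closed set, by weak$^*$ compactness. Countably many such sets exhaust $\{x:\dim_\C T_x\ge n\}$. So $S_n$ is Borel, and $Y=(a_1,\dots,a_m)(S_n)\subset\C^m$ is a Suslin set. Suppose that $Y$ has Hausdorff dimension greater than $2n-2$. By Frostman's lemma~\cite[Appendix~B]{bp}, it carries a probability measure of finite $t$-energy for some $t\in(2n-2,2n)$. For a standard Gaussian matrix $G:\C^m\to\C^n$, the mean of $|Gv|^{-t}$ is at most $C|v|^{-t}$. As in Kaufman's proof of the projection theorem, almost every image of the measure has finite $t$-energy. Then $GY$ has Hausdorff dimension at least $t$, contrary to Theorem~\ref{t4}. Thus $\operatorname{Re}Y$ has Hausdorff dimension less than $m$, and the claim follows.

We finish by N\"obeling's argument, using the sum theorems of dimension theory~\cite{eng}. Choose $t_1,t_2,\ldots\in[0,1]$ independently and uniformly. By the claim, almost surely no $x\in S_n$ satisfies $u_i(x)\in t_i+\mathbf Q$ for $m$ different indices. Let $S^j$, $0\le j<m$, be the set of points of $S_n$ with exactly $j$ such indices. Fixing these indices and the corresponding values, we write $S^j$ as a countable union of relatively closed sets, each of which embeds in a product of the zero-dimensional spaces $\R\setminus(t_i+\mathbf Q)$. Hence $\dim S^j\le0$ and $\dim S_n\le m-1$. $\vtr$

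\medskip

If $\wdh\C_x\le n$, then $x\in K_n\cap K_{n+1}$ by Proposition~\ref{p1}, and so $x\in S_{n+1}$ by Proposition~\ref{p2}. Corollary~\ref{c2} therefore gives Theorem~\ref{t1}(a).

\medskip

7. Suppose now that $\wdg A\le n$. Write $\F=\R$ for $\nu=1$ and $\F=\C$ for $\nu=2$.

\begin{prop}\label{p6}
Let $x_0\in K$ and $\dim_\C T_{x_0}=n$. There are $f\in A^n$ with $f(K)\subset\F^n$ and an open neighbourhood $U$ of $x_0$ in $K$ which $f$ maps homeomorphically onto its image. On the interior $O$ of $f(U)$ in $\F^n$, all the functions $g\circ(f|_U)^{-1}$, $g\in A$, are smooth for $\nu=1$ and holomorphic for $\nu=2$.
\end{prop}

$\vtl$ Choose $f$ and a basis $D_i$ of $T_{x_0}$ with $D_if_j=\delta_{ij}$. For $\nu=1$ the elements that are real on $K$ span $A$, so the $f_j$ may be taken real on $K$. Choose $p$ so that the $D_i$ are bounded on $A_p$, and then $q$ so that $K(n,p,q)=K$. If $U$ is small, then $|\beta_0(y)|\ge\frac12$ in (\ref{beta}) for all $x,y\in\overline U$. Letting $\eps\to0$, we get
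\begin{equation}\label{lip}
|g(y)-g(x)|\le C\|g\|_q\,|f(y)-f(x)|\qquad(x,y\in\overline U,\ g\in A).
\end{equation}
Hence $f$ is injective on the compact set $\overline U$. We identify $U$ with $f(U)$.

By (\ref{lip}), Rademacher's theorem and the separability of $A$, at almost every $x\in O$ all elements of $A$ are differentiable. The partial derivatives there belong to $T_x$ and are uniformly bounded on $A_q$. Let $\nu=2$. Since $\dim_\C T_x\le n$, the derivations $\partial/\partial z_i$ span $T_x$. The derivations $\partial/\partial\bar z_i$ vanish on $f$, so they are zero. Thus every $g\in A$ is Lipschitz on $O$ with $\bar\partial g=0$ almost everywhere, and is holomorphic.

Let $\nu=1$. Passing to weak$^*$ limits, we obtain at every $x\in O$ derivations dual to $f$, uniformly bounded on $A_q$. We show by induction on $k$ that there are $q_k\ge q$ and $C_k$ with the following property: for $x\in O$ and $g$ in the unit ball of $A_{q_k}$, there is a polynomial $P$ of degree less than $k$, with coefficients bounded by $C_k$, such that
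\begin{equation}\label{tay}
|g(y)-P(y-x)|\le C_k|y-x|^k\qquad(y\in O).
\end{equation}
Such polynomials form a compact set, so it suffices to treat $g\in A$. The case $k=1$ is (\ref{lip}). For the next step apply Propositions~\ref{p1} and~\ref{p2} with $p=q_k$ and $x_0=x$. They give $q_{k+1}$ and elements $\beta_i$, bounded in $A_{q_k}$ independently of $x$, $g$, $\eps$, with $\beta_0(x)=1$. Let $P_i$ be their polynomials from (\ref{tay}); then $P_0(0)=1$. For $u=y-x$ in a fixed neighbourhood of zero,
\[
g(y)=g(x)+\sum_iu_i\frac{P_i(u)}{P_0(u)}+O(|u|^{k+1})+O(\eps).
\]
Expand the quotients and let $\eps\to0$ along a suitable sequence. This gives (\ref{tay}) for $k+1$ and small $u$. For the remaining $u$ it is enough to enlarge the constant.

By (\ref{tay}), the $k$-th differences of any $g\in A$ with step $h$ are $O(|h|^k)$ on $O$. So all its distributional derivatives are locally bounded, and $g$ is smooth. $\vtr$

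\medskip

Cover $\{x\in K:\dim_\C T_x=n\}$ by countably many such sets $U$, and let $M$ be the union of the corresponding open sets $O\subset U$. The charts consist of elements of $A$, so they are compatible by Proposition~\ref{p6}. Each $U\setminus O$ is $\sigma$-compact and has empty interior in $\F^n$, whence $\dim(U\setminus O)<\nu n$. The compact set $K\setminus\bigcup U$ is contained in $S_n$ for $n\ge1$ and is empty for $n=0$. By Corollary~\ref{c2} and the countable sum theorem, $\dim(K\setminus M)<\nu n$. This completes the proof of Theorem~\ref{t1}.

\medskip

8. We turn to Theorem~\ref{t2}. Let $X$ be a compact metric space of dimension $n$. By a theorem of Hurewicz~\cite{hur}, there is a continuous map $f:X\to\R^n$ with totally disconnected fibres. Our algebra will consist of Whitney jets along $f$. Put $r_j=2^{-j}$, and let $Q(z,r)$ be the open cube with centre $z$ and side $2r$. Choose a nonincreasing sequence $\lambda_j\ge r_j$ tending to zero so slowly that $\lambda_j$-separated subsets of $X$ have $O(2^j)$ points.

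Let $\B_j$ be the algebra of families $b=(b_x)_{x\in X}$, $b_x\in C^\infty(Q(f(x),r_j))$, such that $b_x$ and $b_y$ agree on their common domain whenever $\operatorname{dist}(x,y)<\lambda_j$, and such that all the norms
\[
\|b\|_p=\sum_{|\beta|\le p}\frac1{\beta!}\sup_{x,z}|\partial^\beta b_x(z)|
\]
are finite. Restriction gives contractive homomorphisms $\B_j\to\B_{j+1}$, which we omit from the notation. Let $\mathcal S$ consist of the sequences $b=(b_j)_{j\ge0}$, $b_j\in\B_j$, with
\[
\|b\|_p=\sum_jr_j^{-p}\|b_j-b_{j-1}\|_p<\infty\quad\text{for all }p\qquad(b_{-1}=0).
\]
These norms are submultiplicative for the termwise product, because $r_{\max(i,j)}\ge r_ir_j$. Let $\mathcal N$ be the closed ideal on which all the limits $b^\beta(x)=\lim_j\partial^\beta b_{j,x}(f(x))$ vanish, and put $A=\mathcal S/\mathcal N$. Eventually constant sequences define compatible unital homomorphisms $\epsilon_j:\B_j\to A$ with $\|\epsilon_jb\|_p\le r_j^{-p}\|b\|_p$. For $b\in\mathcal S$, $q\ge p$ and $i\ge j$ we have
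\begin{equation}\label{est1}
\begin{gathered}
\|b_j\|_q\le\|b\|_q,\qquad\|b_i-b_j\|_q\le r_j^q\|b\|_q,\\
\|(b+\mathcal N)-\epsilon_jb_j\|_p\le r_j^{q-p}\|b\|_q .
\end{gathered}
\end{equation}
If $b\in\mathcal N$, then $|\partial^\beta b_{j,x}(f(x))|\le r_j^q\|b\|_q$ for $|\beta|\le q$, and Taylor's formula gives
\begin{equation}\label{est2}
\|b_j\|_p\le C_q\,r_j^{q-p}\|b\|_q\qquad(b\in\mathcal N).
\end{equation}

Next we construct partitions of unity. Fix $k\ge n+2$ and $l$ with $2^l\ge8k+12$; the algebra $A$ does not depend on them. Take a real function $\varphi\in C_c^\infty(Q(0,1))$ with $\sum_{v\in\mathbf Z^n}\varphi(z-v)^2=1$. For a given $j$ put $h=r_{j+l}$. Consider the pairs $\al=(v,\Gamma)$, where $v\in h\mathbf Z^n$ and $\Gamma$ is a $\lambda_j$-\textit{component} of $f^{-1}(Q(v,r_j/2))$, that is, a class of points joined within this set by chains with steps shorter than $\lambda_j$. There are $O(r_j^{-n-1})$ such pairs. Put
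\[
(e_\al)_x(z)=\varphi((z-v)/h)\ \text{ for }x\in\Gamma,\qquad(e_\al)_x=0\ \text{ for }x\notin\Gamma .
\]
If $z\in Q(f(x),h)$ and $\varphi((z-v)/h)\ne0$, then $f(x)\in Q(v,r_j/2)$. It follows that $e_\al\in\B_{j+l}$ and $\sum_\al e_\al^2=1$. Also $\|e_\al\|_p=O(r_j^{-p})$.

Let $Q=Q(0,1/2)$. Fix a compactly supported smooth map $\pi:\R^n\to Q(0,1/3)$ which is the identity on $Q(0,1/4)$. Define homomorphisms $\rho_\al:\B_j\to C^\infty(Q)$ and $\sigma_\al:C^\infty(Q)\to\B_{j+l}$ by
\[
(\rho_\al b)(z)=b_x(v+r_jz)\ \ (x\in\Gamma),\qquad(\sigma_\al u)_x(z)=u\big(\pi((z-v)/r_j)\big)\ \ (x\in X).
\]
The first does not depend on the choice of $x\in\Gamma$. Let $I_\al$ be the ideal of $\B_{j+l}$ generated by the elements $b-\sigma_\al\rho_\al b$, $b\in\B_j$. It has the following property.
\begin{itemize}
\item[(L)] If $0\le i\le k$ and the products $e_\al e_{\al_0},e_{\al_0}e_{\al_1},\dots,e_{\al_{i-1}}e_{\al_i}$ are all nonzero, then $e_{\al_i}I_\al=0$. In particular $e_\al I_\al=0$.
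\end{itemize}
Indeed, consecutive components in this chain meet, and consecutive centres are within $2h$ of each other. Since $(2k+3)h\le r_j/4$, the functions $b_x$, for $x$ in any of these components, are defined and equal on $Q(v,r_j/4)$. This cube contains the support of $e_{\al_i}$.

\begin{prop}\label{p7}
$A$ is a nuclear algebra with spectrum $X$, and it is self-adjoint on $X$.
\end{prop}

$\vtl$ Consider the families $u_{j,\al}\in C^\infty(Q)$ which are $O(r_j^t)$ in every seminorm, for every $t$, uniformly in $\al$. They form a nuclear Fr\'echet space, since $C^\infty(Q)$ is nuclear and $\sum_{j,\al}r_j^{n+2}<\infty$. The map $(u_{j,\al})\mapsto\sum\epsilon_{j+l}(e_\al^2\,\sigma_\al u_{j,\al})$ into $A$ is continuous. By (L), it takes $(\rho_\al(b_j-b_{j-1}))$ to $b+\mathcal N$. So $A$ is a quotient of a nuclear space and is nuclear.

Each $x\in X$ gives the character $b\mapsto b^0(x)$. The functions $b^0$ are continuous, and their set is closed under conjugation. Suppose that $x$ and $y$ give the same character. For every $j$ some $e_\al$ is nonzero at both, so they are joined by a $\lambda_j$-chain whose image under $f$ has diameter at most $r_j$. A Hausdorff limit of such chains is a connected subset of a fibre. Hence $x=y$.

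Let $\chi$ be a continuous character of $A$, pulled back to the algebras $\B_j$. For each $j$ choose $\al=(v,\Gamma)$ with $\chi(e_\al)\ne0$, and a point $x_j\in\Gamma$. By (L), $\chi=\chi\sigma_\al\rho_\al$ on $\B_j$, and $\chi\sigma_\al$ is evaluation at a point of $Q$. Thus $\chi(b)=b_{x_j}(z_j)$ on $\B_j$, where $|z_j-f(x_j)|<r_j$. If $x$ is a cluster point of $(x_j)$, then $\chi(b)=b_x(f(x))$ on every $\B_i$. The union of the images of these algebras is dense, so $\chi$ is given by $x$. $\vtr$

\medskip

9. It remains to bound $\wdg A$. Let $Y$ be a Banach $A$-bimodule, and let $\delta$ be the Hochschild coboundary. Call a sequence of multilinear maps on the algebras $\B_j$, or on $\B_{j+i}$ for a fixed $i$, \textit{tempered} if for some $p$ and $t$ their norms with respect to $\|\cdot\|_p$ are $O(r_j^{-t})$. The actions of these algebras on $Y$ are tempered.

\begin{prop}\label{p8}
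Let $n<m\le k$, and let $\Phi_j$ be a tempered sequence of $Y$-valued $m$-cocycles on $\B_{j+l}$. Their restrictions to $\B_j$ are the coboundaries of a tempered sequence of cochains.
\end{prop}

$\vtl$ Regard cochains as bimodule morphisms on the two-sided bar resolution. We use Teleman's localization~\cite{tel}. Since $\sum e_\al^2=1$, the formula
\[
\Theta(a_0\ot\dots\ot a_{m+1})=\sum_{\al_0,\dots,\al_m}a_0e_{\al_0}\ot e_{\al_0}a_1e_{\al_1}\ot\dots\ot e_{\al_m}a_{m+1}
\]
defines a chain map of the resolution of $\B_{j+l}$ over the identity. The standard homotopy between $\Theta$ and the identity is built from $\Theta$, the differential and the contraction $u\mapsto1\ot u$. So $\Phi_j-\Phi_j\Theta$ is the coboundary of a tempered sequence.

We have $\Phi_j\Theta=\sum_\al\Phi_{j,\al}$, where the $\Phi_{j,\al}=e_\al^2\,\Phi_j\Theta$ are cocycles by commutativity. By (L), $\Phi_{j,\al}$ vanishes if any of its $m+2$ arguments lies in $I_\al$. Hence its values lie in the closed sub-bimodule annihilated by $I_\al$ on both sides. Its restriction to $\B_j$ is therefore the pullback under $\rho_\al$ of the cocycle $\sigma_\al^*\Phi_{j,\al}$ of $C^\infty(Q)$ with values in this sub-bimodule.

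By~\cite{tay,ogn}, $\db C^\infty(Q)=n<m$. So there is a continuous bimodule morphism $\tau$ from the term of degree $m-1$ to the term of degree $m$ of the bar resolution of $C^\infty(Q)$ such that $d\tau d=d$. Every $m$-cocycle $\Psi$ is then the coboundary of $\Psi\tau$. The morphism $\tau$ does not depend on $j$ or $\al$, and there are $O(r_j^{-n-1})$ pairs $\al$. Hence the cochains $\sum_\al\rho_\al^*((\sigma_\al^*\Phi_{j,\al})\tau)$ are tempered. Their coboundaries are the restrictions of $\Phi_j\Theta$. $\vtr$

\begin{thm}\label{t5}
$\wdg A\le n+1$.
\end{thm}

$\vtl$ The argument is an analytic version of Berstein's bound for direct limits~\cite{ber}. By (H2) it suffices to show that every continuous $k$-cocycle $\Phi$ on $A$ with values in $Y$ is a coboundary, since $k\ge n+2$ was arbitrary. Let $j$ run through the multiples of $l$. Applying Proposition~\ref{p8} in degrees $k$ and $k-1$, we obtain tempered sequences of cochains $\psi_j$ on $\B_{j+l}$ and $\chi_j$ on $\B_j$ such that
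\[
\delta\psi_j=\epsilon_{j+l}^*\Phi,\qquad\psi_{j+l}-\psi_j=\delta\chi_j\ \text{ on }\B_j .
\]
Choose $p$ and $t\ge0$ so that both have norms $O(r_j^{-t})$ with respect to $\|\cdot\|_p$, and so that $\Phi$ and the actions of $A$ on $Y$ are continuous for $\|\cdot\|_p$. Take $q\ge p+t+1$.

Let $\mathcal S_q$ be the completion of $\mathcal S$ in $\|\cdot\|_q$, so that $A_q=\mathcal S_q/\overline{\mathcal N}$. Lifting the elements $g_k$ in (N), we lift the canonical map $A\to A_q$ to a continuous linear map $J:A\to\mathcal S_q$. Let $J_j$ be its components. They take values in the completions of the $\B_j$, to which our cochains extend. We have $J(aa')-J(a)J(a')\in\overline{\mathcal N}$. Hence, by (\ref{est1}) and (\ref{est2}), the maps $J_j$ are equicontinuous, and the expressions
\[
J_j(aa')-J_j(a)J_j(a'),\qquad J_{j+l}a-J_ja,\qquad a-\epsilon_jJ_ja
\]
are $O(r_j^{t+1})$ in $\|\cdot\|_p$, uniformly for $a,a'$ in a fixed neighbourhood of zero.

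Put $\Psi_j=J_j^*\psi_j$. Uniformly on that neighbourhood we get
\[
\delta\Psi_j=\Phi+O(r_j),\qquad\Psi_{j+l}-\Psi_j-\delta(J_j^*\chi_j)=O(r_j).
\]
Thus the cochains $\Psi_j-\sum_{i<j}\delta(J_i^*\chi_i)$, where $i$ also runs through the multiples of $l$, converge to a continuous cochain whose coboundary is $\Phi$. $\vtr$

\medskip

Consider finally the space $X\times\mathfrak C$, which also has dimension $n$. For $n=0$ the algebra constructed above is semisimple by definition. For $n\ge1$ realize $\mathfrak C$ as the $n$-th power of the ternary Cantor set in $\R^n$. Use the maximum metric on the product and the map $(x,t)\mapsto f(x)+t$, whose fibres are totally disconnected. If $r_{j+1}\le|t'-t|<r_j$, then $b_{j,(x,t)}$ and $b_{j,(x,t')}$ agree near $f(x)+t'$, because $\lambda_j\ge r_j$. By (\ref{est1}),
\[
b^\beta(x,t')=b^\beta(x,t)+\sum_ib^{\beta+e_i}(x,t)(t_i'-t_i)+O(|t'-t|^2).
\]
The ternary set has no isolated points, so $b^0=0$ implies that all $b^\beta$ vanish. Hence $A$ is semisimple, and Theorem~\ref{t2} is proved.

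\medskip

Theorems~\ref{t1}(a) and~\ref{t2} give the inequalities in Corollary~\ref{c1}, and Theorem~\ref{t1}(b) gives its statements about equality. The space $X\times\mathfrak C$ has the same dimension as $X$ and has no open subset homeomorphic to a Euclidean space. Therefore
\[
\hd(X\times\mathfrak C)=\dim X+1,
\]
which completes the proof of Corollary~\ref{c1}.

\end{document}
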